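\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the Absence of Exceptional Masses for Normalized Ground State Solutions of Elliptic Equations with combined powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the normalized ground state solutions (NGSS) of
\[ -\Delta u-\lambda u+V(|x|)u-f(|x|,u)=0\quad\text{in }\R^n. \]
Hajaiej, Pacherie and Song gave conditions under which the NGSS is unique outside a finite set of masses. We prove that this set is empty when $n\geq2$, $V=0$, and $f$ is any combination of two powers or any sum of two or more focusing powers. The exponents are arbitrary real numbers. In particular, we prove the conjecture of Lewin and Rota Nodari on the uniqueness of energy minimizers for the double-power equation. With three powers, we show that an exceptional mass can occur. For general potentials and analytic nonlinearities, including non-integer powers, we show that the masses with several Lagrange multipliers are locally finite, with no non-degeneracy, uniqueness or Nehari assumption.
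\end{abstract}

\section{Introduction and presentation of the results}

\subsection{The minimization problem and earlier work}

This paper is about the uniqueness of the solutions of
\begin{equation}\label{eq}
\Eq_\lambda(u):=-\Delta u+V(|x|)u-\lambda u-f(|x|,u)=0\quad\text{in }\R^n
\end{equation}
that minimize the energy at a given mass. With $F(r,t)=\int_0^tf(r,s)\,ds$, the energy and the mass are
\[ E(u):=\int_{\R^n}\frac12|\nabla u|^2+\frac12Vu^2-F(|x|,u),\qquad Q(u):=\frac12\int_{\R^n}u^2. \]
Following \cite{HPS}, we write
\[ m(c):=\inf\{E(u):u\in H^1,\ Q(u)=c\},\qquad S_c:=\{u:Q(u)=c,\ E(u)=m(c)\}, \]
and we let $\mathcal T_c$ be the set of the Lagrange multipliers $\lambda$ of the elements of $S_c$. These elements are the \textbf{normalized ground state solutions} (NGSS). We count them up to sign, and also up to translations if the equation is autonomous. The exceptional masses form the sets
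\[ \mathcal P:=\{c:|\mathcal T_c|\geq2\}\ \subset\ \mathcal M:=\{c:|S_c|\geq2\}. \]
We denote by $\langle\cdot,\cdot\rangle$ the scalar product of $L^2(\R^n)$, by $L_u:=-\Delta+V-\lambda-f_t(|x|,u)$ the linearized operator, and by $2^*$ the Sobolev exponent ($2^*=\infty$ if $n\leq2$).

Hajaiej, Pacherie and Song \cite[Theorem 1.3]{HPS} proved that $\mathcal P$ is locally finite. They assume that the NGSS are compact and non-degenerate. They also assume either that $f$ is analytic and satisfies a Nehari condition, or that the NGSS have a weak uniqueness property and a Lipschitz property. They leave open the number of exceptional masses, as well as the case of non-integer powers. Their autonomous examples have the form
\begin{equation}\label{powers}
V=0,\qquad f(u)=\sum_{i=1}^Na_i|u|^{p_i-2}u,\qquad 2<p_1<\dots<p_N,\quad a_i\neq0,
\end{equation}
where either all the $a_i$ are positive, or $N=2$ and $a_1>0>a_2$. (If $p_N>2^*$, we minimize over $H^1\cap L^{p_N}$.)

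When $N=2$ and $a_1>0>a_2$, Lewin and Rota Nodari \cite{LRN} obtained the finiteness of $\mathcal M$, and conjectured that $\mathcal M=\emptyset$ for all exponents and all $n\geq2$. The cubic-quintic case in dimensions two and three is treated in the preprints \cite{JWXZZ,ZWZ}. In dimension three, Luo \cite{Luo} recently described the mass along the branch of positive solutions when $p_1\leq10/3$, and when $p_1$ is close to $10/3$ with $p_2$ bounded. That paper also has partial results for $a_1<0<a_2$. The case of two focusing powers was settled for all $n\geq2$ by Song and Zou \cite{SZ}. For more focusing powers, the criterion of Hajaiej and Song \cite{HS} needs a sign condition on $\partial_\lambda u_\lambda(0)$, which they verify for $n=1$. We refer to \cite{GG} for more results in dimension one.

\subsubsection{Hypotheses for the general equation}

The following hypotheses are used only in Theorem \ref{thm:general}.
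\begin{itemize}
\item $(F)$ $V$ and $f$ are $C^1$, $V(r)\to0$ as $r\to\infty$, $f$ is odd in $t$, and $|f(r,t)|\leq C(|t|+|t|^{q-1})$ for some $2<q<2^*$.
\item $(An)$ For every $K>0$ there is $\delta>0$ such that $G(r,s):=e^{-s}f(r,e^s)$ has a continuous extension to
\[ [0,\infty[\,\times\{s\in\mathbb C:\re s<K,\ |\im s|<\delta(1+|\re s|)\} \]
which is holomorphic in $s$ and satisfies $|G(r,s)|\leq\delta^{-1}e^{\delta\re s}$.
\item $(A1)$ On an interval $]c_*,c^*[$, the function $m$ is finite and continuous and $S_c\neq\emptyset$. Each NGSS is positive, radial and decreasing, with a negative multiplier.
\item $(A3)$ If $Q(v_k)\to c\in\,]c_*,c^*[$ and $E(v_k)\to m(c)$, then a subsequence of $(v_k)$ converges in $H^1$, after translations in the autonomous case.
\end{itemize}
The last two are contained in the hypotheses with the same names in \cite{HPS}. Condition $(An)$ holds if $f=O(t^2)$ is real analytic in $t$, uniformly in $r$. It also holds for $f=\sum a_i(r)|t|^{p_i-2}t$ with bounded $a_i$ and real $p_i>2$.

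\subsection{Main results}

\subsubsection{Absence of exceptional masses}

\begin{theorem}\label{thm:main}
Let $n\geq2$ and let $f$ be as in \eqref{powers}, but not a multiple of $|u|^{4/n}u$. Assume that $N\leq2$, or that all the $a_i$ are positive. Then $|S_c|\leq1$ for every $c>0$, that is,
\[ \mathcal M=\mathcal P=\emptyset. \]
Moreover, every NGSS satisfies $\Ker L_u\cap L^2_\rad=\{0\}$ and $\langle L_u^{-1}u,u\rangle<0$.
\end{theorem}

The power $|u|^{4/n}u$ must be excluded, since its minimizers come in families of dilations. The last inequality is the stability condition of \cite{GSS}.

\subsubsection{A monotonicity property for competing powers}

The main step concerns two powers of opposite signs. For $A,B>0$, consider
\begin{align}
f(u)&=A|u|^{p-2}u-B|u|^{q-2}u,&&2<p<q<\infty,\tag{FD}\\
f(u)&=-A|u|^{p-2}u+B|u|^{q-2}u,&&2<p<q<2^*.\tag{DF}
\end{align}
We set $\omega=-\lambda$ and $T(u):=\int|\nabla u|^2$. The positive radial solutions with $\omega>0$ form a single branch $(u_\omega)_{0<\omega<\omega_*}$, see Section \ref{sec:branch}.

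\begin{theorem}\label{thm:sigma}
Let $n\geq2$. In both cases {\rm(FD)} and {\rm(DF)}, the function
\[ \sigma(\omega):=\frac{n\,\omega\,Q(u_\omega)}{T(u_\omega)} \]
satisfies $\sigma'>0$ on $]0,\omega_*[$. The set $\{\omega:E(u_\omega)\leq0\}$ is an interval, possibly empty, and $\partial_\omega Q(u_\omega)>0$ on it. In case {\rm(FD)} with $p\leq2+4/n$, this interval is the whole of $]0,\omega_*[$.
\end{theorem}

\subsubsection{Three powers}

The number two in Theorem \ref{thm:main} is optimal.

\begin{theorem}\label{thm:three}
Let $n\geq2$, $2<p_1<2+4/n<p_2<p_3<2^*$ and
\[ f(u)=\varepsilon|u|^{p_1-2}u+|u|^{p_2-2}u-|u|^{p_3-2}u. \]
If $\varepsilon>0$ is small enough, then $\mathcal P\neq\emptyset$.
\end{theorem}

\subsubsection{General nonlinearities and potentials}

\begin{theorem}\label{thm:general}
Let $n\geq1$ and assume $(F)$, $(An)$, $(A1)$ and $(A3)$. Then $m$ is real analytic outside a locally finite subset of $]c_*,c^*[$, and this subset contains $\mathcal P\,\cap\,]c_*,c^*[$.
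\end{theorem}

\subsubsection{Remarks on these results}

Theorem \ref{thm:main} replaces ``finitely many'' by ``none'' in both autonomous examples of \cite{HPS}. It contains the uniqueness conjecture of \cite{LRN} in its whole range.

The last sentence of Theorem \ref{thm:sigma} is the first item of \cite[Conjecture 2]{LRN}. The case $n=3$ of that item is due to Luo \cite{Luo}, by a different method. For the cubic-quintic equation in $\R^3$ one has $2\sigma=1+\int u^6/\int|\nabla u|^2$, and the monotonicity of this quotient was conjectured in \cite{KOPV}; see also \cite{ZWZ}.

Theorem \ref{thm:general} is the analytic case of \cite[Theorem 1.3]{HPS} without its non-degeneracy hypothesis $(A2)$ and its Nehari hypothesis $(N)$, and with real exponents allowed. For a counterpart of Theorem \ref{thm:three} on metric graphs, see \cite{Dov}.

Several of our tools are classical. Sturm comparison for the linearized equation is used as in Kwong \cite{Kw} and McLeod \cite{McL}. The function $\Phi$ of Section \ref{sec:profile} is a variant of the Pohozaev functions of \cite{ET,PS}. Counting the sign changes of $\partial_\lambda u_\lambda$ is the strategy of \cite{HS}. Deriving uniqueness from non-degeneracy by continuation follows \cite{FL}.

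\subsection{Monotone quotients and other ingredients}\label{sec:steps}

We list here the intermediate results. Their proofs are in Section \ref{sec:proofs}.

\subsubsection{Notation and known facts}\label{sec:branch}

Let $n\geq2$, let $f$ be as in \eqref{powers}, and let $u$ be a positive radial solution with $\omega>0$ that tends to $0$ at infinity. Then $u'<0$ for $r>0$, $u''(0)<0$, and $u'/u\to-\sqrt\omega$ at infinity. We write $L=L_u$ and
\[ \gamma(t):=\frac{f(t)}t-\omega,\qquad k(t):=t\gamma'(t),\qquad U(r):=-\frac{u'(r)}r>0. \]
In a formula involving $r$, functions of $t$ are evaluated at $t=u(r)$. The equation reads $u\gamma=nU+rU'$, and differentiating it gives
\begin{equation}\label{Ls}
Lu=-uk,\qquad LU=\frac2rU',\qquad L(rU)=-\frac{n-1}rU,\qquad L(r^2U)=-2u\gamma.
\end{equation}
The Pohozaev identity takes the two forms
\begin{equation}\label{poho}
E(u)+\omega Q(u)=\frac{T(u)}n=\int\frac12uf(u)-F(u).
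\end{equation}
Up to sign and translation, every NGSS is positive, radial and decreasing \cite{JL,LRN}. Spreading out a test function shows that $m(c)\leq0$. By \eqref{poho}, every NGSS thus has $\omega>0$.

In cases (FD) and (DF) we use the following known facts. There is $\omega_*\in\,]0,\infty]$ such that a solution as above exists exactly for $0<\omega<\omega_*$. This solution $u_\omega$ is unique, satisfies $\Ker L\cap L^2_\rad=\{0\}$, and is a $C^1$ function of $\omega$. For (FD) see \cite[Theorem 2]{LRN}, which also shows that $u_\omega$ stays strictly below the larger of the two positive zeros of $\gamma$. For (DF) see \cite{McL,PS,ST} and \cite[Section 2.1]{FH}.

By uniqueness, $u_\omega$ is a minimizer under a single constraint: that of \cite{BGK,BL} in case (FD), and the Nehari constraint in case (DF) \cite[Section 2.1]{FH}. So $L\geq0$ on a hyperplane. Its essential spectrum is $[\omega,\infty[$ and its radial kernel is trivial, hence
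\begin{equation}\label{morse}
\text{there is no two-dimensional subspace of $H^1_\rad$ on which }\langle L\varphi,\varphi\rangle\leq0.
\end{equation}

\begin{lemma}\label{lem:id}
In cases {\rm(FD)} and {\rm(DF)}, let $u=u_\omega$, $Q=Q(u)$, $T=T(u)$ and
\[ \nu:=\frac{\omega\sigma'}\sigma,\qquad s:=\sigma-1+\frac n2,\qquad v:=\omega\,\partial_\omega u_\omega+\frac12r^2U. \]
Then
\begin{gather}
E(u)=(1-\sigma)\frac Tn,\qquad\int F(u)=\frac{sT}n,\qquad\frac{\omega\,\partial_\omega Q}Q=\nu+\sigma-1,\label{id1}\\
Lv=-f(u),\qquad\langle v,u\rangle=(\nu+s)Q,\qquad\langle v,u\gamma\rangle=\frac{sT}2.\label{id2}
\end{gather}
\end{lemma}

\subsubsection{The focusing-defocusing case}

Fix $\omega$ in case (FD). Multiplying the whole branch by a positive constant changes $A$ and $B$, but not $\sigma$. We may therefore assume that the larger zero of $\gamma$ is $1$. Then
\[ 0<u<1,\qquad A-B=\omega,\qquad k(1)<0. \]
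We set $a=p-2$, $b=q-2$ and
\[ h(t):=t^a-t^b,\qquad H(t):=\int_0^tx\,h(x)\,dx=\frac{t^p}p-\frac{t^q}q. \]
Both functions are positive on $]0,1[$. The first result is about the profile alone.

\begin{proposition}\label{prop:profile}
The function $U^2/H(u)$ has a positive derivative on $]0,\infty[$.
\end{proposition}

Let $\kappa_0=\omega/|k(1)|$. The function $f(t)/t+\kappa_0k(t)$ is a combination of $t^a$ and $t^b$ that vanishes at $1$, so it equals $A(1+a\kappa_0)h(t)$. Thus
\begin{equation}\label{defw}
w:=\frac{v+\kappa_0u}{A(1+a\kappa_0)}\qquad\text{solves}\qquad Lw=-uh.
\end{equation}

\begin{proposition}\label{prop:three}
We have $w>0$ on $[0,\infty[$. On $]0,\infty[$,
\[ \Big(\frac wu\Big)'\geq0,\qquad\Big(\frac w{r^2U}\Big)'\leq0,\qquad\Big(\frac wU\Big)'>0. \]
\end{proposition}

\subsubsection{The defocusing-focusing case}

Here a weaker property is enough. We keep the notation $a=p-2$, $b=q-2$.

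\begin{proposition}\label{prop:DF}
In case {\rm(DF)}, $(v/u)'\geq0$ at every point where $v/u<1/b$.
\end{proposition}

\subsubsection{Non-degeneracy for focusing powers}

\begin{proposition}\label{prop:foc}
Let $f$ be as in \eqref{powers} with all $a_i>0$, $p_1<2+4/n$ and $p_N\leq2+4/n$. Let $u\in H^1_\rad$ be a positive solution with $\omega>0$, and suppose that $L\geq0$ on $u^\perp:=\{\varphi\in H^1_\rad:\langle\varphi,u\rangle=0\}$. Then $L$ is coercive on $u^\perp$, its radial kernel is trivial, and $\langle L^{-1}u,u\rangle<0$.
\end{proposition}

\subsubsection{Analytic families}

\begin{proposition}\label{prop:chart}
Assume $(F)$ and $(An)$. Let $u_*\in H^1_\rad$ be a positive solution of $\Eq_{\lambda_*}(u_*)=0$ with $\lambda_*<0$. Then there is a family $W_y\in H^1_\rad$, indexed by $y$ in a neighborhood of $(\lambda_*,u_*(0))$ in $\R^2$, with the following properties.
\begin{itemize}
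\item $Q(W_y)$ and $E(W_y)$ are real analytic in $y$.
\item If $u\in H^1_\rad$ is positive, $\Eq_\lambda(u)=0$ and $|\lambda-\lambda_*|+\|u-u_*\|_{L^\infty}$ is small enough, then $u=W_{(\lambda,u(0))}$.
\end{itemize}
\end{proposition}

\subsection{Conclusion}

\subsubsection{End of the proof of Theorem \ref{thm:sigma}}

\emph{Step 1: $\nu>0$ in case {\rm(FD)}.} Let $\mu:=T/(nQ)$ and
\[ \Gamma(r):=\int_0^r(n\mu-2\gamma)u^2x^{n-1}dx,\qquad Z(r):=\int_0^rU(U-\mu u)x^{n+1}dx. \]
Since $\langle u,u\gamma\rangle=T$, we have $\Gamma(\infty)=0$. By \eqref{id2}, $\langle v,(n\mu-2\gamma)u\rangle=\nu T$. In view of \eqref{defw}, $\nu$ has the sign of
\[ \mathcal I:=\int_0^\infty\frac wu\,\Gamma'\,dr. \]
Put $\chi:=w/(r^2U)$. Using $u'=-rU$ and $u\gamma=nU+rU'$, one checks by differentiation that
\begin{align}
\Gamma&=r^nu(\mu u-2U)-2Z,\label{Gamma}\\
\frac wu\,\Gamma'&=r^nU^2\Big(\frac wU\Big)'-(r^nUw)'-n\chi Z'.\label{local}
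\end{align}
By \eqref{Gamma}, $Z(\infty)=0$. Since $U/u\to0$, we have $Z'<0$, and hence $Z>0$, for large $r$. Therefore
\[ R:=\sup\{r\geq0:Z\leq0\text{ on }[0,r]\} \]
is finite. We have $Z(R)=0$ and $U(R)\geq\mu u(R)$, also when $R=0$.

By \eqref{Gamma}, $\Gamma$ is negative immediately to the right of $R$. Now $\gamma(t)$ first increases and then decreases, so $\{\Gamma'<0\}$ is an interval, and $\Gamma'>0$ outside its closure. As $\Gamma(0)=\Gamma(\infty)=0$, once $\Gamma$ is negative it stays negative. Hence $\Gamma<0$ on $]R,\infty[$.

We use \eqref{local} on $[0,R]$, and integrate by parts on both $[0,R]$ and $[R,\infty[$. This gives
\[ \mathcal I=\int_0^Rr^nU^2\Big(\frac wU\Big)'dr+n\int_0^R\chi'Z\,dr+R^nw(R)\big(U(R)-\mu u(R)\big)-\int_R^\infty\Big(\frac wu\Big)'\Gamma\,dr. \]
There is no other boundary term: $\chi Z=O(r^n)$ at the origin, while at infinity $w$ is bounded and $\Gamma/u\to0$. By Proposition \ref{prop:three}, each of the four terms is nonnegative. If the last one vanished, $w/u$ would be constant on $]R,\infty[$, and so would $k/h$, which is false. Thus $\nu>0$.

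\medskip
\emph{Step 2: $\nu>0$ in case {\rm(DF)}.} Let $\alpha=\frac Ap\int u^p$ and $\beta=\frac Bq\int u^q$. By \eqref{poho} and \eqref{id1}, $2T/n=b\beta-a\alpha$ and $sT/n=\beta-\alpha$. Hence
\begin{equation}\label{bs}
2-bs=\frac{n(b-a)\alpha}T>0,\qquad2-as=\frac{n(b-a)\beta}T.
\end{equation}
Suppose that $\nu\leq0$. Then $\kappa:=(\nu+s)/2<1/b$. By \eqref{Ls} and \eqref{id2}, the function $\varphi:=v-\kappa u$ satisfies
\[ \langle\varphi,u\rangle=0,\qquad\langle\varphi,f(u)\rangle=-\frac{\nu T}2,\qquad\langle\varphi,uk\rangle=\int uf(u)-\kappa\int u^2k. \]
We have $\int uf(u)=q\beta-p\alpha=T+2\omega Q$ and $\int u^2k=bq\beta-ap\alpha$. Since $uk-af(u)=(b-a)Bu^{q-1}$, we obtain from \eqref{bs}
\[ (b-a)B\,\langle\varphi,u^{q-1}\rangle=\frac{n(b-a)^2\alpha\beta}{2T}-\frac\nu2\big((b-a)q\beta+2a\omega Q\big)>0. \]
In particular $\varphi\neq0$, so $\varphi$ changes sign. By Proposition \ref{prop:DF}, there is $r_0$ such that $\varphi\leq0$ on $[0,r_0]$ and $\varphi\geq0$ on $[r_0,\infty[$. Then
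\[ \langle\varphi,u^{q-1}\rangle=\big\langle\varphi,u\,(u^b-u(r_0)^b)\big\rangle\leq0, \]
a contradiction.

\medskip
\emph{Step 3: consequences.} By \eqref{id1}, $E(u_\omega)\leq0$ if and only if $\sigma\geq1$. This defines an interval, on which $\omega\,\partial_\omega Q/Q\geq\nu>0$. In case (FD), \eqref{poho} gives
\[ E(u_\omega)=\Big(\frac12-\frac2{na}\Big)T-\Big(\frac ba-1\Big)\frac Bq\int u_\omega^q, \]
which is negative for every $\omega$ if $a\leq4/n$.\qed

\subsubsection{End of the proof of Theorem \ref{thm:main}}

Suppose that $S_c\neq\emptyset$. Since $-\infty<m(c)\leq0$, some $a_i$ is positive, and $a_N>0$ forces $p_N\leq2+4/n$. So either we are in case (FD) or (DF), or $f$ is as in Proposition \ref{prop:foc}.

In cases (FD) and (DF), an NGSS is some $u_\omega$ with $E(u_\omega)\leq0$. By Theorem \ref{thm:sigma}, at most one of these has mass $c$. Since $L\,\partial_\omega u_\omega=-u_\omega$, it satisfies $\langle L^{-1}u,u\rangle=-\partial_\omega Q(u_\omega)<0$.

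In the focusing case, Proposition \ref{prop:foc} applies to every NGSS, and only uniqueness is left. We deform $f$ into a pure power, keeping the mass fixed. For $\theta\in[0,1]$, let
\[ f_\theta(t):=\sum_ia_i^\theta\,t_+^{p_i-1},\qquad a_1^\theta=a_1,\qquad a_i^\theta=\theta a_i\quad(i\geq2), \]
and let $E_\theta$ be the associated energy. Let $\mathcal A_\theta$ be the set of $(\omega,u)\in\,]0,\infty[\,\times H^1_\rad$ such that
\[ -\Delta u+\omega u=f_\theta(u),\qquad Q(u)=c,\qquad L_u\geq0\text{ on }u^\perp. \]
Such functions $u$ are positive, and every NGSS gives an element of $\mathcal A_1$.

By Proposition \ref{prop:foc}, $L_u$ is coercive on $u^\perp$ at each point of $\mathcal A_\theta$. The linearization of the two equations with respect to $(\omega,u)$ is then invertible. By the implicit function theorem, the point lies on a locally unique $C^1$ branch parametrized by $\theta$. Coercivity is an open condition, so this branch stays in the sets $\mathcal A_\theta$.

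We show that a branch starting at $\theta=1$ reaches $\theta=0$. Write $N_i=\int u^{p_i}$ and $\vartheta_i=n(p_i-2)/4\leq1$. By \eqref{poho},
\begin{equation}\label{three}
T=\sum_i\frac{2\vartheta_i}{p_i}a_i^\theta N_i,\qquad2c\,\omega=\sum_i\Big(1-\frac{2\vartheta_i}{p_i}\Big)a_i^\theta N_i,\qquad-E_\theta=\sum_i\frac{1-\vartheta_i}{p_i}a_i^\theta N_i.
\end{equation}
The Gagliardo--Nirenberg inequality gives $N_i\leq CT^{\vartheta_i}$. If $\vartheta_N=1$, the best constant in $\frac2{p_N}a_NN_N\leq C_*T$ at mass $c$ satisfies $C_*<1$. Indeed, otherwise the concentration of an optimizer would give $m(c)=-\infty$, because of the term with $p_1$.

Hence $T$ and $\omega$ are bounded, uniformly in $\theta$. By elliptic regularity, so is $\|u\|_{L^\infty}$, and thus $N_i\leq CN_1$ for all $i$. By \eqref{three}, $\omega$ and $-E_\theta$ are both comparable to $N_1$. Since the mass is constant along the branch,
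\[ \Big|\frac d{d\theta}E_\theta(u)\Big|=\sum_{i\geq2}\frac{a_i}{p_i}N_i\leq C|E_\theta(u)|. \]
By Gronwall's lemma, $\omega$ stays away from $0$. The embeddings $H^1_\rad\subset L^{p_i}$ are compact and $u=(-\Delta+\omega)^{-1}f_\theta(u)$. The branch is therefore relatively compact in $]0,\infty[\,\times H^1_\rad$, with limit points in the sets $\mathcal A_\theta$. So it extends to $[0,1]$.

By local uniqueness, distinct points of $\mathcal A_1$ lead to distinct points of $\mathcal A_0$. For the pure power $p_1$, the positive radial solution is unique for each $\omega$ \cite{Kw}. Its mass is a constant times $\omega^{2/(p_1-2)-n/2}$, which is strictly increasing. Hence $|S_c|\leq|\mathcal A_1|\leq|\mathcal A_0|\leq1$.\qed

\subsubsection{Proof of Theorem \ref{thm:three}}

We indicate the dependence on $\varepsilon\geq0$ by an index. For $\varepsilon>0$ we have $-\infty<m_\varepsilon(c)<0$ for all $c>0$, and $(A1)$ and $(A3)$ hold on $]0,\infty[$ by concentration-compactness \cite{JL,Sh}.

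Since $F_0$ takes positive values, we can fix $c_1$ with $m_0(c_1)<0$. Since $p_2>2+4/n$, the Gagliardo--Nirenberg inequality gives $\delta,C>0$, independent of $\varepsilon$, such that
\[ E_\varepsilon(u)\geq\tfrac14T(u)-C\varepsilon\qquad\text{if }Q(u)\leq c_1\text{ and }T(u)\leq\delta. \]
Take $\varepsilon>0$ with $C\varepsilon<\min(\delta/4,|m_0(c_1)|)$. Then no NGSS of mass $c\leq c_1$ has $T=\delta$. Those of mass $c_1$ have $T>\delta$, because $m_\varepsilon\leq m_0$.

On the other hand $F_0(t)\leq C'|t|^{2+4/n}$. As $c=Q(u)\to0$, this gives
\[ E_\varepsilon(u)\geq\big(\tfrac12-o(1)\big)T(u)-o(1)\,T(u)^{n(p_1-2)/4}. \]
So the NGSS of small mass have $T<\delta$.

Consider the set of masses in $]0,c_1]$ having an NGSS with $T<\delta$, and the set of those having an NGSS with $T>\delta$. These two sets are nonempty and cover $]0,c_1]$. They are closed by $(A3)$, so they have a common point $c$. By \eqref{poho}, the multiplier of $u\in S_c$ is $(m_\varepsilon(c)-T(u)/n)/c$. Thus $c\in\mathcal P$.\qed

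\subsubsection{End of the proof of Theorem \ref{thm:general}}

We use the following result of subanalytic geometry \cite{DM}. Suppose that the graph of a function on an interval is defined by a first-order formula involving polynomials and finitely many real analytic functions restricted to compact boxes. Then this function is real analytic outside a finite set. This is the analytic cell decomposition in the o-minimal structure $\R_{\rm an}$.

Let $I\subset\,]c_*,c^*[$ be a compact interval. By $(A1)$ and $(A3)$, the pairs $(\lambda,u)$ with $u\in S_c$ positive and radial, $c\in I$ and $\Eq_\lambda(u)=0$ form a compact subset of $]-\infty,0[\,\times H^1$. By $(F)$ and elliptic regularity, this set is also compact in $\R\times L^\infty$. It is therefore covered by finitely many families $(W^j_y)_{y\in B_j}$ from Proposition \ref{prop:chart}, where the $B_j$ are compact boxes. Each $W_y^j$ is an admissible test function, so
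\[ m(c)=\min\{E(W^j_y):\ j,\ y\in B_j,\ Q(W^j_y)=c\}\qquad\text{for }c\in I. \]
Hence $m$ is real analytic on $I$ outside a finite set.

Let $u\in S_c$ have multiplier $\lambda$. The function $x\mapsto E(\sqrt{x/c}\,u)-m(x)$ is nonnegative and vanishes at $x=c$. If $m$ is differentiable at $c$, this gives $\lambda=m'(c)$, and so $c\notin\mathcal P$.\qed

\subsubsection{Open problems and overview of the paper}

Lewin and Rota Nodari also conjecture that $\partial_\omega Q(u_\omega)$ has at most one zero in case (FD). For $p>2+4/n$, we prove that all the zeros lie in the part of the branch where $E>0$, but we do not count them. That part contains no NGSS. We also do not know whether $\mathcal M$ is locally finite under the sole hypotheses of Theorem \ref{thm:general}. It is so if distinct NGSS of the same mass have distinct multipliers, which is condition $(C)$ of \cite{HPS}.

Section \ref{sec:proofs} proves the statements of Section \ref{sec:steps} in the order in which they appear.

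\section{Proofs of the intermediate results}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:id}}

The first two identities in \eqref{id1} follow from \eqref{poho} and $\omega Q=\sigma T/n$. Since $u_\omega$ is a critical point of $E+\omega Q$, \eqref{poho} also gives $\partial_\omega T=nQ$, that is, $\omega\,\partial_\omega T/T=\sigma$. Taking the logarithmic derivative of $\sigma$ gives the third identity.

From $L\,\partial_\omega u_\omega=-u$ and \eqref{Ls} we get $Lv=-\omega u-u\gamma=-f(u)$. Finally $r^2U=-x\cdot\nabla u$, so that
\[ \langle v,u\rangle=\omega\,\partial_\omega Q+\frac n2Q,\qquad\langle v,u\gamma\rangle=-\frac12\langle Lv,r^2U\rangle=\frac n2\int F(u). \]
Together with \eqref{id1}, this proves \eqref{id2}.\qed

\subsection{Proof of Proposition \ref{prop:profile}}\label{sec:profile}

\subsubsection{Functions of one variable}

For $0<t<1$, let
\[ \rho:=-\Big(\frac{1-t^a}h\Big)',\qquad\ell:=\frac{n+2}{2H}-\frac{nH''}{(H')^2},\qquad\Psi:=\frac{\sqrt H\,\ell}\rho. \]

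\begin{lemma}\label{lem:one}
On $]0,1[$ we have $(k/h)'<0$ and $(\gamma/h)'=\omega\rho>0$. Moreover, $\Psi'>0$ at every point where $\Psi>0$.
\end{lemma}

\begin{proof}
Let $\tau=t^{b-a}$. The derivative of $k/h=(aA-bB\tau)/(1-\tau)$ with respect to $\tau$ is $k(1)/(1-\tau)^2<0$. Since $\gamma=Bh-\omega(1-t^a)$, we have $(\gamma/h)'=\omega\rho$. A computation gives $th\rho=I/D_1$ and $t\rho=I/D_2$, where
\[ I=at^{-b}-bt^{-a}+b-a,\qquad D_1=t^{-b}-t^{-a},\qquad D_2=t^{a-b}-2+t^{b-a}. \]
These three functions are strictly decreasing and vanish at $1$. In particular $\rho>0$. The quotients
\[ \frac{I'}{D_1'}=\frac{ab(1-\tau)}{b-a\tau},\qquad\frac{I'}{D_2'}=\frac{ab\,t^{-a}}{(b-a)(1+\tau)} \]
are decreasing. Now $I(t)/D_i(t)$ is the average of $I'/D_i'$ on $]t,1[$ with the weight $-D_i'$. So $th\rho$ and $t\rho$ are decreasing.

Next, with $\zeta=p/q<1$,
\[ \frac{t^2h}H=q-\frac{b-a}{1-\zeta\tau},\qquad\frac{H''}h=q-1-\frac{b-a}{1-\tau}. \]
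Thus $t^2h/H$ is decreasing, and
\[ \frac d{d\tau}(t^2h\ell)=(b-a)\Big(\frac n{(1-\tau)^2}-\frac{n+2}2\,\frac\zeta{(1-\zeta\tau)^2}\Big)>0, \]
because $n\geq2$. Finally,
\[ \Psi=(t^2h\ell)\,\Big(\frac{t^2h}H\cdot th\rho\cdot t\rho\Big)^{-1/2}. \]
The first factor has a positive derivative, and the second one is positive and increasing.
\end{proof}

\subsubsection{A Pohozaev function}

Here $H$ and $H'=uh$ are evaluated at $u(r)$. Define
\[ \Phi(r):=\frac12r^n(u')^2+r^nH\,\frac\gamma h+nr^{n-1}u'\,\frac H{H'}. \]
Since $u\gamma-nU=rU'$,
\begin{equation}\label{Phi}
\Phi=\frac{r^{n+1}UH}{2H'}\,\frac d{dr}\log\frac{U^2}H.
\end{equation}
So we must show that $\Phi>0$. Using $(r^{n-1}u')'=-r^{n-1}u\gamma$, the derivatives of the three terms of $\Phi$ are
\begin{gather*}
\frac{2-n}2r^{n-1}(u')^2-r^nu'u\gamma,\qquad nr^{n-1}H\frac\gamma h+r^nu'u\gamma+\omega r^nu'H\rho,\\
-nr^{n-1}H\frac\gamma h+nr^{n-1}(u')^2\Big(1-\frac{HH''}{(H')^2}\Big).
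\end{gather*}
Their sum is
\begin{equation}\label{dPhi}
\Phi'=r^{n+1}UH\,(U\ell-\omega\rho)=r^{n+1}UH\rho\,\Big(\frac U{\sqrt H}\,\Psi-\omega\Big).
\end{equation}
We have $\Phi(0)=\Phi(\infty)=0$. If $\Phi$ is not positive on $]0,\infty[$, it has a minimum at some $r_0>0$ with $\Phi(r_0)\leq0$. By \eqref{dPhi}, $\Psi(u(r_0))>0$. By Lemma \ref{lem:one}, $r\mapsto\Psi(u(r))$ then has a negative derivative at $r_0$. By \eqref{Phi}, $U/\sqrt H$ has a nonpositive derivative at $r_0$. So \eqref{dPhi} gives $\Phi''(r_0)<0$, which is impossible at a minimum.\qed

\subsection{Proof of Propositions \ref{prop:three} and \ref{prop:DF}}

For radial functions we use the Wronskian
\[ [\varphi,\psi]:=r^{n-1}(\varphi\psi'-\psi\varphi'),\qquad[\varphi,\psi]'=r^{n-1}(\psi L\varphi-\varphi L\psi). \]
Where $\varphi\neq0$, it has the sign of $(\psi/\varphi)'$. The functions $v$ and $w$ belong to $H^2_\rad\cap C^2$, so they are bounded together with their first derivatives. Every Wronskian below has an exponentially decaying entry, and so tends to $0$ at infinity.

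\subsubsection{Two consequences of the Morse index}

\begin{lemma}\label{lem:lobes}
In cases {\rm(FD)} and {\rm(DF)}, there is no $\varphi\in H^2_\rad\cap C^2$ such that, for some $r_0>0$,
\[ \varphi(r_0)=0,\qquad\varphi'(r_0)<0,\qquad(r-r_0)L\varphi(r)\geq0\quad\text{for all }r>0. \]
\end{lemma}

\begin{proof}
Let $\varphi_1$ and $\varphi_2$ be the restrictions of $\varphi$ to the two nodal intervals adjacent to $r_0$, extended by zero. On both intervals $\varphi L\varphi\leq0$. Hence $\langle L\varphi_i,\varphi_i\rangle\leq0$, while $\langle L\varphi_1,\varphi_2\rangle=0$. This contradicts \eqref{morse}.
\end{proof}

We now assume (FD). Since $f'(u)$ decays exponentially, the equation $L\eta=0$ has a solution on $]0,\infty[$ which is positive for large $r$ and decays exponentially, together with $\eta'$. The radial kernel of $L$ is trivial, so $\eta$ behaves at the origin like a nonzero multiple of $r^{2-n}$, or of $\log r$ if $n=2$. Thus, as $r\to0$, we have $|\eta|\to\infty$ and $r^{n-1}\eta\to0$. Moreover $r^{n-1}\eta'$ has a nonzero limit $\eta_0$, whose sign is opposite to that of $\eta$.

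\begin{lemma}\label{lem:eta}
The function $\eta$ has exactly one zero $r_\eta$. Moreover $\eta_0>0$, $\gamma(u(r_\eta))>0$, and $J:=[rU,\eta]$ is positive on $]0,\infty[$.
\end{lemma}

\begin{proof}
If $\eta$ had two zeros $r_1<r_2$, its restrictions to $]r_1,r_2[$ and $]r_2,\infty[$ would contradict \eqref{morse}. On the other hand, $J(0)=J(\infty)=0$, and by \eqref{Ls},
\begin{equation}\label{dJ}
J'=-(n-1)r^{n-2}U\eta.
\end{equation}
So $\eta$ changes sign exactly once, from negative to positive. This gives $\eta_0>0$ and $J>0$. Again by \eqref{Ls},
\begin{equation}\label{etagamma}
[r^2U,\eta](r)=2\int_r^\infty\eta\,u\gamma\,x^{n-1}dx.
\end{equation}
The left side is positive at $r_\eta$, so $\gamma>0$ somewhere on $]r_\eta,\infty[$. Since $\gamma/h$ decreases with $r$, we get $\gamma(u(r_\eta))>0$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:three}}

By Lemma \ref{lem:one}, $\gamma/h$ is strictly decreasing and $k/h$ is strictly increasing as functions of $r$.

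\medskip
\emph{Step 1: $w(0)>0$.} Let $\kappa>0$ be the value of $\gamma/h$ at $r_\eta$. Then $\eta\,(\kappa h-\gamma)>0$ for $r\neq r_\eta$. Letting $r\to0$ in \eqref{etagamma} gives $\int_0^\infty\eta u\gamma\,r^{n-1}dr=0$. Since $[w,\eta]'=-r^{n-1}\eta uh$, we obtain
\[ \eta_0\,w(0)=[w,\eta](0)=\int_0^\infty\eta\,uh\,r^{n-1}dr>0. \]

\emph{Step 2: $(w/u)'\geq0$.} We have $[u,w](0)=0$ and
\[ [u,w]'=r^{n-1}u(uh-kw). \]
Suppose that the set $\{[u,w]<0\}$ is nonempty. By Step 1, $w$ is positive at its infimum. So this set has a component $]r_1,r_2[$, with $0\leq r_1<r_2\leq\infty$, such that $w(r_1)>0$. The derivative $[u,w]'$ is negative at points arbitrarily close to $r_1$. Hence $k>0$ at $r_1$, and therefore on $[r_1,\infty[$.

Let $r_0$ be a minimum point of $[u,w]$ in $]r_1,r_2[$. At this point, $\kappa:=w/u=h/k>0$. The function $\varphi=w-\kappa u$ satisfies $\varphi(r_0)=0$ and $\varphi'(r_0)<0$, and
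\[ L\varphi=uh\Big(\kappa\frac kh-1\Big) \]
has the sign of $r-r_0$. This contradicts Lemma \ref{lem:lobes}. Thus $(w/u)'\geq0$, and in particular $w>0$.

\medskip
\emph{Step 3: $(w/(r^2U))'\leq0$.} We have $[r^2U,w](0)=0$ and
\[ [r^2U,w]'=r^{n-1}u(r^2Uh-2\gamma w). \]
Suppose that $[r^2U,w]$ has a positive maximum at $r_0$, and let $\kappa>0$ be the value of $w/(r^2U)$ there. Then $2\kappa\gamma=h$ at $r_0$. The function $\varphi=\kappa r^2U-w$ satisfies $\varphi(r_0)=0$ and $\varphi'(r_0)<0$, and
\[ L\varphi=uh\Big(1-2\kappa\frac\gamma h\Big) \]
has the sign of $r-r_0$. This contradicts Lemma \ref{lem:lobes} again.

\medskip
\emph{Step 4: an auxiliary function.} We write $H$ for $H(u(r))$, and $H_r=-rUuh<0$ for its derivative in $r$. Let
\begin{equation}\label{defX}
X:=[rU,w]+r^{n-1}H=r[U,w]+r^{n-1}(H-Uw).
\end{equation}
We claim that $X>0$ on $]0,\infty[$. From the first expression and \eqref{Ls},
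\[ X'=(n-1)r^{n-2}(H-Uw). \]
We have $J=r[U,\eta]-r^{n-1}U\eta$ and $w[U,\eta]-\eta[U,w]=U[w,\eta]$. With \eqref{dJ}, this gives
\[ X'J-XJ'=(n-1)r^{n-1}U^2K,\qquad\text{where}\quad K:=\frac H{U^2}[U,\eta]-[w,\eta]. \]
Since $[U,\eta]'=2r^{n-2}\eta U'$ and $[w,\eta]'=r^{n-2}\eta H_r/U$,
\[ K'=\Big(\frac H{U^2}\Big)'\big([U,\eta]-r^{n-2}U\eta\big)=\Big(\frac H{U^2}\Big)'\,\frac Jr. \]
This is negative by Proposition \ref{prop:profile} and Lemma \ref{lem:eta}. The function $H/U^2$ is positive and decreasing, hence bounded, and so $K(\infty)=0$. Therefore $K>0$, and $X/J$ is strictly increasing.

As $r\to0$ we have $X=O(r^{n-1})$, while $J/r^{n-1}\to\infty$ by \eqref{dJ}, because $\eta\to-\infty$. So $X/J\to0$, and the claim follows.

\medskip
\emph{Step 5: $(w/U)'>0$.} Consider a point $r>0$ where $[U,w]\leq0$. By \eqref{defX} and Step 4, $0<Uw<H$ at this point. Proposition \ref{prop:profile} says that $2U'>UH_r/H$. Hence, at this point,
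\[ [U,w]'=r^{n-2}(2wU'-H_r)>r^{n-2}H_r\Big(\frac{Uw}H-1\Big)>0. \]
Suppose that $[U,w](r_1)\leq0$ for some $r_1>0$. Since $[U,w](0)=0$, the minimum of $[U,w]$ on $[0,r_1]$ is attained at a point of $]0,r_1]$. Both $[U,w]$ and its derivative are nonpositive there, which we have just excluded. Thus $[U,w]>0$.\qed

\subsubsection{Proof of Proposition \ref{prop:DF}}

For $\kappa\in\R$, let
\[ P_\kappa(t):=\kappa k(t)-\frac{f(t)}t=(1-a\kappa)At^a-(1-b\kappa)Bt^b. \]
Then $L(v-\kappa u)=uP_\kappa(u)$ and $[u,v]'=-r^{n-1}u^2P_{v/u}(u)$.

Suppose that the open set $\{r>0:[u,v]<0,\ v/u<1/b\}$ has a component $]r_1,r_2[$. On it $v/u$ decreases, so $[u,v]\to0$ at $r_2$. At $r_1$, either $[u,v]=0$, or $r_1>0$ and $v/u=1/b$. In the second case $[u,v]'(r_1)<0$, because $P_{1/b}>0$. In both cases, $[u,v]$ has a minimum at some $r_0\in\,]r_1,r_2[$.

Let $\kappa=(v/u)(r_0)<1/b$. Then $P_\kappa(u(r_0))=0$. Since $1-a\kappa$ and $1-b\kappa$ are positive, $P_\kappa(u(r))$ has the sign of $r-r_0$. The function $\varphi=v-\kappa u$ then contradicts Lemma \ref{lem:lobes}.\qed

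\subsection{Proof of Proposition \ref{prop:foc}}

Let $\alpha_i=p_i-2\leq4/n$. The functions
\[ k(t)=\sum_i\alpha_ia_it^{\alpha_i},\qquad j(t):=\sum_i\Big(\frac4n-\alpha_i\Big)a_it^{\alpha_i} \]
have positive derivatives for $t>0$, and $j'/k'=\frac4n\frac k{tk'}-1$. By the Cauchy--Schwarz inequality, $tk'/k$ is nondecreasing. So $k'/j'$ is nondecreasing, which means that $k$ is a convex function of $j$. Note also that $\langle Lu,u\rangle<0$, so $L$ has exactly one negative radial eigenvalue.

\medskip
\emph{Step 1: if $z\in u^\perp$ and $Lz=-\kappa u$ with $\kappa\in\R$, then $z=0$.} The function $\psi=\frac n2u-r^2U$ belongs to $u^\perp$, and $L\psi=\frac n2uj-2\omega u$ by \eqref{Ls}. Testing the equation for $z$ with $\psi$ and with $u$ gives
\begin{equation}\label{orth}
\langle z,u\rangle=\langle z,uj\rangle=0,\qquad\langle z,uk\rangle=\kappa\|u\|_{L^2}^2.
\end{equation}
Suppose that $z\neq0$. If $\kappa=0$, then $z$ is the second radial eigenfunction of $L$. By Sturm's oscillation theorem it changes sign exactly once, at some $r_0$. Then $\langle z,u(k-k(u(r_0)))\rangle\neq0$, which contradicts \eqref{orth}.

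If $\kappa\neq0$, we may assume that $\kappa=1$. The restriction $z_1$ of $z$ to a component of $\{z>0\}$ satisfies $\langle Lz_1,z_1\rangle=-\langle u,z_1\rangle<0$. So there is only one such component, an interval with endpoints $0\leq r_1<r_2\leq\infty$. Choose $c_1,c_2\in\R$ such that $k-c_1j-c_2$ vanishes at $u(r_1)$ and $u(r_2)$, where $u(\infty)=0$. By convexity, this function is nonpositive between these two values and nonnegative elsewhere. Hence
\[ \langle z,u(k-c_1j-c_2)\rangle\leq0. \]
By \eqref{orth} the left side equals $\|u\|_{L^2}^2$, a contradiction.

\medskip
\emph{Step 2: conclusion.} The essential spectrum of $L$ is $[\omega,\infty[$. If $L$ were not coercive on $u^\perp$, its quadratic form would vanish at some nonzero $z\in u^\perp$. This minimizer would satisfy $Lz\in\R u$, which Step 1 excludes.

Now let $z\neq0$ be radial with $Lz\in\R u$. By Step 1, $H^1_\rad=\R z\oplus u^\perp$, and this sum is orthogonal for the quadratic form of $L$. Since $L$ has a negative direction, $\langle Lz,z\rangle<0$. So the radial kernel is trivial, and the choice $z=L^{-1}u$ gives $\langle L^{-1}u,u\rangle<0$.\qed

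\subsection{Proof of Proposition \ref{prop:chart}}

Let $\kappa=\sqrt{-\lambda}$ and $\kappa_*=\sqrt{-\lambda_*}$. On $[R,\infty[$, we write a positive radial function as $u=e^{s}$, with
\begin{equation}\label{defs}
s(r)=s_0-\int_R^r(\kappa+\varphi).
\end{equation}
Equation \eqref{eq} becomes
\begin{equation}\label{ric}
\varphi'=2\kappa\varphi+\mathcal N(\varphi),\qquad\mathcal N(\varphi):=\varphi^2-\frac{n-1}r(\kappa+\varphi)-V+G(r,s).
\end{equation}
The bounded solutions of \eqref{ric} are the fixed points of
\begin{equation}\label{fix}
\varphi\longmapsto-\int_r^\infty e^{-2\kappa(x-r)}\mathcal N(\varphi)(x)\,dx.
\end{equation}

\emph{Step 1: the exterior part.} We fix $\varepsilon>0$ small, and then $R$ large. We allow complex $\kappa$, $s_0$ and continuous $\varphi$ with
\[ |\kappa-\kappa_*|<\varepsilon,\qquad|s_0-\log u_*(R)|<\varepsilon,\qquad\|\varphi\|_{L^\infty([R,\infty[)}\leq\varepsilon. \]
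Then
\[ \re s(r)\leq\log u_*(R)+\varepsilon-\frac{\kappa_*}2(r-R),\qquad|\im s(r)|\leq\varepsilon+2\varepsilon(r-R). \]
So $s(r)$ stays in the domain given by $(An)$, at a distance from its boundary that is bounded below. By Cauchy's estimate,
\[ |G(r,s(r))|+|\partial_sG(r,s(r))|\leq Cu_*(R)^\delta e^{-\delta\kappa_*(r-R)/2}. \]
Changing $\varphi$ by $\tilde\varphi$ changes $s(r)$ by at most $(r-R)\|\tilde\varphi\|_{L^\infty}$. Hence, as $R\to\infty$, the map $\mathcal N$ is bounded by $\varepsilon^2+o(1)$ and has Lipschitz constant at most $2\varepsilon+o(1)$.

It follows that \eqref{fix} is a contraction of the ball of radius $\varepsilon$ into its interior. It is holomorphic in $(\varphi,\kappa,s_0)$, so its fixed point is holomorphic in $(\kappa,s_0)$. We have
\[ F(r,e^s)=\int_{-\infty}^0e^{2(s+x)}G(r,s+x)\,dx. \]
Thus the mass and energy densities of $e^s$ are holomorphic in $(\kappa,s_0)$ and bounded by $Ce^{-\kappa_*r}$. Their integrals over $|x|>R$ are holomorphic as well. For real parameters, all these objects are real.

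\medskip
\emph{Step 2: the family.} For $y=(\lambda,y_0)$ near $(\lambda_*,u_*(0))$, let $W_y$ be, on $[0,R]$, the regular radial solution of \eqref{eq} with $W_y(0)=y_0$. Its values stay in a compact subset of $]0,\infty[$, near which $f$ is holomorphic in $t$. So $y\mapsto W_y\in C^1([0,R])$ is analytic. For $r\geq R$, let $W_y=e^s$ be given by Step 1 with $s_0=\log W_y(R)$. Then $W_y\in H^1_\rad$, and $Q(W_y)$ and $E(W_y)$ are real analytic.

\medskip
\emph{Step 3: the family contains the nearby solutions.} Let $(\lambda,u)$ be a positive radial $H^1$ solution close to $(\lambda_*,u_*)$, and define $\varphi$ by \eqref{defs}. On $[R,\infty[$, \eqref{ric} reads
\[ \varphi'=\varphi(2\kappa+\varphi)+o(1)(1+|\varphi|), \]
where $o(1)$ is uniformly small when $R$ is large and $\|u-u_*\|_{L^\infty}$ is small.

If $\varphi>\varepsilon$ at some point, then $\varphi$ blows up at a finite radius, which is impossible since $u>0$. If $\varphi<-\varepsilon$ at some point, then $\varphi\leq-3\kappa/2$ for all large $r$. In that case $u$ grows exponentially, which is also impossible. So $|\varphi|\leq\varepsilon$, and $\varphi$ is the fixed point of \eqref{fix}. Hence $u=W_{(\lambda,u(0))}$.\qed

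\end{document}
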